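\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dist}{\mathrm{dist}}

\title[Flux and entropy in $\CH^{n+1}$]{Flux, asymptotic regularity and entropy of minimal submanifolds in complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bernstein and Bhattacharya on the asymptotic regularity and the Colding-Minicozzi entropy of minimal submanifolds of complex hyperbolic space. Both follow from one differential inequality for the flux of the distance function. The argument also shows that their identity between entropy and $CR$-volume needs only one derivative at infinity, rather than two.
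\end{abstract}
\maketitle

\section{Introduction}

In \cite{BB2}, Bernstein and Bhattacharya proved two theorems about minimal submanifolds of complex hyperbolic space, $\CH^{n+1}$, whose ideal boundary is horizontal. The first improves the regularity of such a submanifold at infinity. The second identifies its Colding-Minicozzi entropy \cite{CM,BB1} with the $CR$-volume of its ideal boundary, a counterpart of the Li-Yau conformal volume \cite{LY}. In this note we derive both theorems from the divergence theorem, applied to radial vector fields. Throughout, the sectional curvatures of $\CH^{n+1}$ lie in $[-4,-1]$, and submanifolds of $\CH^{n+1}$ are smooth, properly embedded and without boundary.

The statements involve two compactifications of $\CH^{n+1}$. These place a point at distance $\rho$ from the origin at Euclidean radius $\tanh\rho$ and $\tanh(\rho/2)$, respectively, and the word \emph{weakly} refers to the second. The terminology is that of \cite{BB2} and is recalled in Definition \ref{RegDef}. Our first statement contains \cite[Theorem 1.1]{BB2}.

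\begin{thm}\label{main1}
Let $\Sigma\subset\CH^{n+1}$ be a weakly $C^1$-asymptotically regular, weakly asymptotically horizontal minimal submanifold. Then $\Sigma$ is asymptotically quasi-normal. If $\Sigma$ is moreover weakly $C^2$-asymptotically regular, then it is $C^1$-asymptotically regular and strongly asymptotically horizontal.
\end{thm}

For the second statement, let $K_m(\tau,r)$ be the heat kernel, at time $\tau$ and distance $r$, of the real hyperbolic space $\mathbb{H}^m$ of curvature $-1$.

\begin{definition}[\cite{BB1,BB2}]
An $m$-dimensional submanifold $\Sigma\subset \CH^{n+1}$ has \emph{entropy}
$$
\lambda_{\CH}[\Sigma]=\sup_{p\in\CH^{n+1},\,\tau>0}\int_\Sigma K_m(\tau,\dist(p,\cdot))\,dV.
$$
\end{definition}

\begin{thm}\label{main2}
Let $\Sigma\subset\CH^{n+1}$ be a weakly $C^1$-asymptotically regular, weakly asymptotically horizontal submanifold of dimension $m$. Then
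$$
|\Sp^{m-1}|\,\lambda_{\CH}[\Sigma]\geq\lambda_{CR}[\partial_\infty\Sigma],
$$
with equality whenever $\Sigma$ is minimal.
\end{thm}

This contains \cite[Theorem 1.2]{BB2}, where equality is obtained under the further hypothesis of weak $C^2$-asymptotic regularity. The model for both results is the theorem of Bernstein in real hyperbolic space \cite[Theorem 1.5]{Ber}.

In \cite{BB2}, the regularity theorem is proved by computing how the second fundamental form changes under a rank one deformation of the metric, and then expanding the minimal surface equation at the boundary. The entropy identity is deduced from it using the monotonicity formula for mean curvature flow of \cite{BB1}. We use none of these steps. Instead, we consider the normalized flux
$$
f(R)=\frac{1}{\sinh^{m-1}R}\int_{\Sigma\cap\partial B_R}|\nabla_\Sigma\rho|.
$$
When $\Sigma$ is minimal, $f'$ is the integral of two nonnegative terms. One measures the failure of $\Sigma$ to be radial, and the other its failure to be horizontal. The main observation is that the second term gives
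$$
\tanh R\cdot f'\geq f-A,
$$
where $A(R)$ is the spherical volume of the radial projection of $\Sigma\cap\partial B_R$. So either $f$ stays below the volume of the ideal boundary, or it grows at least like $e^R$. A horizontal boundary excludes the latter. The resulting bound on $f$ gives the entropy identity. It also makes $f'$ integrable, so both terms vanish at infinity, and this gives the regularity theorem.

We close with the origins of the ingredients. The monotonicity of $f$ is a form of the classical formulas of Anderson \cite{And} and Choe-Gulliver \cite{CG}. The passage from flux to a decreasing radial weight in Proposition \ref{EntProp} is a version of Nguyen's comparison of weighted densities \cite{Ng}. For relations between density and boundary volume in real hyperbolic space, see \cite{Ng,BK}. The additional term in the Hessian of the distance function of $\CH^{n+1}$ is well known. It appears in \cite[Appendix A]{BB2}, and Fraczyk-Lowe \cite{FL} use such terms for growth estimates in rank one symmetric spaces. Our proof of the inequality in Theorem \ref{main2} is that of \cite{Ber,BB2}, and the change of variable that ends the proof of Theorem \ref{main1} follows \cite[Section 3.2]{BB2}. No result of \cite{BB1,BB2} is assumed.

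\section{Geometric background}

\subsection{Polar coordinates}
Given $p\in\CH^{n+1}$, identify $\CH^{n+1}$ with the unit ball of $\mathbb{C}^{n+1}$ so that $p=0$ and the metric is
$$
g=\frac{|dz|^2}{1-|z|^2}+\frac{|\bar z\cdot dz|^2}{(1-|z|^2)^2}.
$$
This identification is unique up to $\mathbf{U}(n+1)$. Write $z=\tanh(\rho)\,\omega$ with $\omega\in\Sp^{2n+1}$. Let $g_\Sp$ be the round metric and $\theta=\mathrm{Im}(\bar\omega\cdot d\omega)$ the standard contact form of $\Sp^{2n+1}$, both pulled back by $\omega$. Substituting gives
\begin{equation}\label{MetricEqn}
g=g_P+\vartheta^2,\quad\mbox{where}\quad g_P=d\rho^2+\sinh^2\!\rho\;g_\Sp\quad\mbox{and}\quad\vartheta=\sinh^2\!\rho\;\theta.
\end{equation}
In particular, $\rho=\dist(p,\cdot)$, and we set $B_R=\{\rho<R\}$. The Hessian of $\rho$ is half the $\rho$-derivative of the metric on the spheres $\partial B_\rho$. Hence $\nabla^2\rho=\coth\rho\,(g-d\rho^2+\vartheta^2)$, that is,
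\begin{equation}\label{HessEqn}
\nabla^2\cosh\rho=\cosh\rho\,(g+\vartheta^2).
\end{equation}

We also use the following fact from linear algebra. If $\gamma$ is an inner product and $\alpha$ is a covector, then $\gamma'=\gamma+\alpha^2$ satisfies
\begin{equation}\label{LinAlgEqn}
dV_{\gamma'}=\sqrt{1+|\alpha|_\gamma^2}\;dV_\gamma\quad\mbox{and}\quad|\alpha|_{\gamma'}^2=\frac{|\alpha|_\gamma^2}{1+|\alpha|_\gamma^2}.
\end{equation}
To see this, use a $\gamma$-orthonormal basis in which $\alpha$ annihilates all but one vector.

\subsection{The two compactifications and $CR$-volume}
The \emph{Bergman compactification} is the closed unit ball in the variable $z$. The \emph{modified Bergman compactification} is the closed unit ball in the variable $w=\tanh(\rho/2)\,\omega$. Setting $t=1/\sinh\rho$, one has
$$
t=\frac{1-|w|^2}{2|w|}\quad\mbox{and}\quad t^2=\frac{1-|z|^2}{|z|^2}.
$$
So, near the boundary, $(t,\omega)$ are smooth coordinates for the modified compactification and $(t^2,\omega)$ are smooth coordinates for the Bergman one. The metric
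$$
\bar g=t^2g_P=\frac{dt^2}{1+t^2}+g_\Sp
$$
is smooth up to $t=0$. For a submanifold $\Sigma\subset\CH^{n+1}$, let $\bar\Sigma$ and $\tilde\Sigma$ denote its closures in the Bergman and modified compactifications, respectively.

\begin{definition}[\cite{BB2}]\label{RegDef}
Let $l\geq1$.
\begin{enumerate}
\item $\Sigma$ is \emph{weakly $C^l$-asymptotically regular} if $\tilde\Sigma$ is a $C^l$ submanifold with boundary $\Gamma_p=\tilde\Sigma\cap\Sp^{2n+1}$ and is transverse to $\Sp^{2n+1}$. Such a $\Sigma$ is \emph{weakly asymptotically horizontal} if $\theta$ vanishes on $T\Gamma_p$. It is \emph{asymptotically quasi-normal} if $\tilde\Sigma$ is orthogonal to $\Sp^{2n+1}$ along $\Gamma_p$.
\item $\Sigma$ is \emph{$C^l$-asymptotically regular} if $\bar\Sigma$ is a $C^l$ submanifold with boundary $\bar\Sigma\cap\Sp^{2n+1}$ and is transverse to $\Sp^{2n+1}$. Such a $\Sigma$ is \emph{strongly asymptotically horizontal} if $\theta$ vanishes on $T_q\bar\Sigma$ for every $q\in\partial\bar\Sigma$.
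\end{enumerate}
\end{definition}

The hypotheses of our theorems do not depend on $p$. Indeed, a change of base point is an automorphism $\Phi$ of the ball. By \cite[Section 2.2]{Ru}, $\Phi$ is holomorphic near the closed ball and, with $b=\Phi^{-1}(0)$,
$$
1-|\Phi(z)|^2=\frac{(1-|b|^2)(1-|z|^2)}{|1-\bar b\cdot z|^2}.
$$
Since $z=\omega/\sqrt{1+t^2}$, the functions
$$
\omega\circ\Phi=\frac{\Phi(z)}{|\Phi(z)|}\quad\mbox{and}\quad t\circ\Phi=\frac{\sqrt{1-|b|^2}\,|z|}{|1-\bar b\cdot z|\,|\Phi(z)|}\;t
$$
are smooth in $(t,\omega)$ near $t=0$. The same holds for $\Phi^{-1}$, so $\Phi$ is a diffeomorphism of the modified compactification. Its boundary map preserves $\ker\theta$, which is the maximal complex subbundle of $T\Sp^{2n+1}$.

These boundary maps form the group $Aut_{CR}(\Sp^{2n+1})$. Writing $|\cdot|$ for volume in $g_\Sp$, the \emph{$CR$-volume} of the ideal boundary is
\begin{equation}\label{CREqn}
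\lambda_{CR}[\partial_\infty\Sigma]=\sup_{\Psi\in Aut_{CR}(\Sp^{2n+1})}|\Psi(\Gamma_p)|=\sup_{p'\in\CH^{n+1}}|\Gamma_{p'}|.
\end{equation}

\subsection{Slices near infinity}\label{SliceSec}
From now on, $\Sigma$ is $m$-dimensional, weakly $C^1$-asymptotically regular and weakly asymptotically horizontal. We fix an arbitrary $p$ and write $\Gamma=\Gamma_p$.

Near a point of $\Gamma$, choose smooth coordinates $(x,y)$ on $\Sp^{2n+1}$ such that $x\in\mathbb{R}^{m-1}$ restricts to coordinates on $\Gamma$. By transversality, $(t,x)$ are coordinates on $\tilde\Sigma$. So $\tilde\Sigma$ is locally a graph
\begin{equation}\label{GraphEqn}
\omega=F(t,x)=(x,y(t,x)),\quad t\geq0,
\end{equation}
with $F$ as regular as $\tilde\Sigma$. As $\Gamma$ is compact, there is an $R_0>0$ such that
$$
c=|\nabla_\Sigma\rho|\in(0,1]\quad\mbox{on }\Sigma\setminus B_{R_0}.
$$
Moreover, the radial projections of the slices $\Sigma_R=\Sigma\cap\partial B_R$ converge to $\Gamma$ in $C^1$ as $R\to\infty$.

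For $R\geq R_0$, let $\mu$ be the volume measure of $g_\Sp$ on $\Sigma_R$ (counting measure if $m=1$), and let $a$ be the $g_\Sp$-norm of $\theta|_{T\Sigma_R}$. The $C^1$ convergence and the horizontality of $\Gamma$ give, as $R\to\infty$,
\begin{equation}\label{LimitEqn}
A(R):=\mu(\Sigma_R)\to|\Gamma|,\qquad\sup_{\Sigma_R}a\to0,\qquad\int_{\Sigma_R}h\,d\mu\to\int_\Gamma h,
\end{equation}
for any function $h$ that is continuous on $\tilde\Sigma$ near $\Gamma$.

Write $|\vartheta|_\Sigma$ for the $g$-norm of $\vartheta|_{T\Sigma}$, and likewise for $\Sigma_R$. The metric induced on $\Sigma_R$ is $\sinh^2\!R\;g_\Sp+\vartheta^2$. So, with $W=\sqrt{1+a^2\sinh^2R}$, \eqref{LinAlgEqn} yields
\begin{equation}\label{SliceEqn}
dV_{\Sigma_R}=\sinh^{m-1}\!R\;W\,d\mu\quad\mbox{and}\quad|\vartheta|_\Sigma^2\geq|\vartheta|_{\Sigma_R}^2=1-W^{-2}.
\end{equation}

\section{Asymptotic behavior of minimal submanifolds}

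In this section $\Sigma$ is also minimal. For $R\geq R_0$, the normalized flux is
$$
f(R)=\frac1{\sinh^{m-1}R}\int_{\Sigma_R}c\,dV_{\Sigma_R}=\int_{\Sigma_R}cW\,d\mu.
$$

\subsection{The flux bound}
Minimality enters only through the following identity.

\begin{lem}\label{DivLem}
For $\psi\in C^1([0,\infty))$ and $R\geq R_0$,
$$
\psi(R)\sinh^m\!R\;f(R)=\int_{\Sigma\cap B_R}\Big(\psi(\rho)\cosh\rho\,\big(m+|\vartheta|_\Sigma^2\big)+\psi'(\rho)\sinh\rho\;c^2\Big)dV.
$$
\end{lem}
\begin{proof}
The vector field $Y=\psi(\rho)\nabla\cosh\rho$ is $C^1$. By \eqref{HessEqn}, the integrand is $\mathrm{div}_\Sigma Y$. As $\Sigma$ is minimal, its integral is the flux of $Y$ through $\Sigma_R$, where the outward conormal is $\nabla_\Sigma\rho/c$. This flux is the left side.
\end{proof}

\begin{prop}\label{FluxProp}
Let $E=m(1-c^2)+|\vartheta|_\Sigma^2$. Then
$$
f(R)\leq|\Gamma|\ \mbox{ for all }R\geq R_0,\quad\mbox{and}\quad\liminf_{R\to\infty}\int_{\Sigma_R}E\,d\mu=0.
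$$
\end{prop}
\begin{proof}
Take $\psi=1$ in Lemma \ref{DivLem} and differentiate in $R$, using the co-area formula and \eqref{SliceEqn}. After dividing by $\cosh R\,\sinh^{m-1}R$, this gives
$$
mf+\tanh R\cdot f'=\int_{\Sigma_R}\big(m+|\vartheta|_\Sigma^2\big)\frac Wc\,d\mu.
$$
Subtracting $mf=\int_{\Sigma_R}mcW\,d\mu$, we obtain
\begin{equation}\label{MonoEqn}
\tanh R\cdot f'=\int_{\Sigma_R}E\,\frac Wc\,d\mu\geq0.
\end{equation}
Since $c\leq1\leq W$, \eqref{SliceEqn} shows that $EW/c\geq W-W^{-1}\geq cW-1$. Hence $\tanh R\cdot f'\geq f-A$ or, equivalently,
\begin{equation}\label{ODEEqn}
\left(\frac f{\sinh R}\right)'\geq-A\,\frac{\cosh R}{\sinh^2R}.
\end{equation}
On the other hand, $cW\leq1+a\sinh R$, so $f(R)/\sinh R\to0$ by \eqref{LimitEqn}. Integrating \eqref{ODEEqn} over $[R,\infty)$ therefore gives
$$
f(R)\leq\sup_{r\geq R}A(r).
$$
The left side is nondecreasing and the right side tends to $|\Gamma|$, which proves the first claim.

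As $f$ is bounded and nondecreasing, $\liminf_{R\to\infty}f'(R)=0$. The second claim now follows from \eqref{MonoEqn}, because $W/c\geq1$.
\end{proof}

\subsection{Regularity at infinity}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{FluxProp} and \eqref{LimitEqn}:
\begin{itemize}
\item[$(*)$] If $h$ is continuous on $\tilde\Sigma$ near $\Gamma$ and $0\leq h\leq E$ off $\Gamma$, then $h=0$ on $\Gamma$.
\end{itemize}
We apply this once for each of the two terms of $E$.

First, let $\phi$ be the angle between the radial direction $\partial_t$ and $T\tilde\Sigma$, measured in $\bar g$ or, equivalently, in $g_P$. It is continuous up to $\Gamma$. The $g_P$-norm of $d\rho|_{T\Sigma}$ is $\cos\phi$, and $g\geq g_P$, so $c\leq\cos\phi$. Thus $\sin^2\phi\leq E$, and $(*)$ shows that $\partial_t$ is tangent to $\tilde\Sigma$ along $\Gamma$. That is, $\Sigma$ is asymptotically quasi-normal.

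Now suppose $\tilde\Sigma$ is $C^2$. Then $\theta|_{T\tilde\Sigma}$ is a $C^1$ one-form. It vanishes at each $q\in\Gamma$, since $T_q\tilde\Sigma$ is spanned by $\partial_t$ and $T_q\Gamma$. Hence
$$
\beta=t^{-1}\theta|_{T\tilde\Sigma}
$$
extends continuously to $\Gamma$. On $\Sigma$ we have $\vartheta=t^{-1}\beta$ and $g=t^{-2}\bar g+\vartheta^2$. So \eqref{LinAlgEqn} gives
$$
\frac{|\beta|_{\bar g}^2}{1+|\beta|_{\bar g}^2}=|\vartheta|_\Sigma^2\leq E,
$$
and $(*)$ shows that $\beta=0$ along $\Gamma$.

It remains to read these two facts in the Bergman coordinates $(u,\omega)$, where $u=t^2$. By \eqref{GraphEqn}, $\bar\Sigma$ is locally the graph of $G(u,x)=F(\sqrt u,x)$, with $F$ of class $C^2$. The first fact says that $\partial_tF(0,x)=0$. Therefore both
$$
\partial_xG=\partial_xF\quad\mbox{and}\quad\partial_uG=\frac{\partial_tF}{2t}=\frac12\int_0^1(\partial_t^2F)(\sigma t,x)\,d\sigma
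$$
extend continuously to $u=0$. So $\bar\Sigma$ is a $C^1$ submanifold with boundary, transverse to $\{u=0\}$. At $u=0$ we have $\theta(\partial_xG)=0$, because $\Gamma$ is horizontal. We also have $\theta(\partial_uG)=\lim_{t\to0}\theta(\partial_tF)/(2t)=0$, because $\beta$ vanishes along $\Gamma$. Thus $\Sigma$ is strongly asymptotically horizontal.
\end{proof}

\section{Entropy and $CR$-volume}

We use only the following standard properties of the heat kernel of $\mathbb{H}^m$, where $\mathbb{H}^1=\mathbb{R}$; see \cite{Ch,DM}. For each $\tau>0$, the function $K_m(\tau,\cdot)$ is smooth, positive and nonincreasing on $[0,\infty)$, and
\begin{equation}\label{HeatEqn}
\int_0^\infty K_m(\tau,r)\sinh^{m-1}\!r\,dr=\frac1{|\Sp^{m-1}|}.
\end{equation}
In addition, $K_m(\tau,0)\to0$ as $\tau\to\infty$.

\begin{prop}\label{EntProp}
Let $\Sigma$, $p$ and $\Gamma$ be as in Section \ref{SliceSec}. Then
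$$
\liminf_{\tau\to\infty}\int_\Sigma K_m(\tau,\rho)\,dV\geq\frac{|\Gamma|}{|\Sp^{m-1}|}.
$$
If $\Sigma$ is minimal, then, for every $\tau>0$,
$$
\int_\Sigma K_m(\tau,\rho)\,dV\leq\frac{|\Gamma|}{|\Sp^{m-1}|}.
$$
\end{prop}
\begin{proof}
For $R\geq R_0$, the co-area formula, \eqref{SliceEqn} and $W/c\geq1$ give
$$
\int_\Sigma K_m(\tau,\rho)\,dV\geq\Big(\inf_{r\geq R}A(r)\Big)\int_R^\infty K_m(\tau,r)\sinh^{m-1}\!r\,dr.
$$
As $\tau\to\infty$, the kernel tends to zero uniformly, so the last integral tends to $1/|\Sp^{m-1}|$ by \eqref{HeatEqn}. Letting $R\to\infty$ and using \eqref{LimitEqn} proves the first claim.

Now let $\Sigma$ be minimal. Fix $\tau$, write $k=K_m(\tau,\cdot)$, and set
$$
\psi(\rho)=\frac1{\sinh^m\rho}\int_0^\rho k(r)\sinh^{m-1}\!r\,dr.
$$
This function is positive and smooth on $[0,\infty)$, and $\psi'\sinh\rho=k-m\psi\cosh\rho$. Since $k$ is nonincreasing and $\cosh$ is increasing,
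$$
m\psi\cosh\rho\geq\frac{k(\rho)}{\sinh^m\rho}\int_0^\rho m\cosh r\,\sinh^{m-1}\!r\,dr=k(\rho).
$$
The integrand in Lemma \ref{DivLem} is therefore at least
$$
(1-c^2)\,m\psi\cosh\rho+c^2k\geq k.
$$
By that lemma, Proposition \ref{FluxProp} and \eqref{HeatEqn}, for every $R\geq R_0$,
$$
\int_{\Sigma\cap B_R}k(\rho)\,dV\leq f(R)\int_0^Rk(r)\sinh^{m-1}\!r\,dr\leq\frac{|\Gamma|}{|\Sp^{m-1}|}.
$$
Letting $R\to\infty$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{EntProp}, for every $p\in\CH^{n+1}$,
$$
|\Sp^{m-1}|\,\sup_{\tau>0}\int_\Sigma K_m(\tau,\dist(p,\cdot))\,dV\geq|\Gamma_p|,
$$
with equality when $\Sigma$ is minimal. Take the supremum over $p$ and use \eqref{CREqn}.
\end{proof}

\begin{rem}
As in \cite{BB2}, interior singularities may be allowed. Suppose $\Sigma$ is a stationary varifold that, outside a compact set, is a multiplicity one submanifold satisfying the asymptotic hypotheses. For $R_0$ large, Lemma \ref{DivLem} is then the first variation formula, and the rest of the proofs are unchanged.
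\end{rem}

\end{document}
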